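\documentclass{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\re}{Re}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[The Mertens function of most number fields]{Large oscillations of the Mertens function for most number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_K(x)$ be the sum of the M\"obius function over the ideals of norm at most $x$ in a number field $K$. Hu, Kaneko, Martin and Schildkraut disproved the analog of Mertens's conjecture, with the constant $1$, for all but finitely many fields of each degree. We show that, with any other constant, it still fails for almost all fields. More precisely, almost every field in a family with equidistributed splitting types satisfies $\liminf M_K(x)/\sqrt x\le-(\log D_K)^{1/4-\epsilon}$, where $D_K$ is the absolute discriminant. This covers the $S_n$-fields with $n\le5$ ordered by discriminant, and the fields defined by polynomials of any given degree ordered by height. The limit superior is equally large unless the zeta function of $K$ vanishes on $[1/2,1)$. For every Galois field of large degree $n$, the limit inferior is at most $-\exp(n^{1/4-\epsilon})$. All of these results are unconditional.
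\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be the M\"obius function and let $M(x):=\sum_{k\le x}\mu(k)$. Mertens conjectured in 1897 that $|M(x)|$ never exceeds $\sqrt x$. Ingham \cite{Ing42} showed that $M(x)/\sqrt x$ is unbounded in both directions if the positive ordinates of the zeros of $\zeta(s)$ are linearly independent over $\Q$, and Odlyzko and te Riele \cite{OtR85} refuted the conjecture by a computation with the zeros. The gap between these two results remains wide. Hurst \cite{Hur18} proved that $\limsup|M(x)|/\sqrt x>1.837$, but it is not known whether $|M(x)|$ ever exceeds $2\sqrt x$ (see \cite{Pin26}).

The same question can be asked for a number field $K$. For a nonzero integral ideal $\mathfrak a$, let $\mu_K(\mathfrak a)$ be $(-1)^t$ if $\mathfrak a$ is a product of $t\ge0$ distinct prime ideals, and $0$ otherwise. Put
\[
M_K(x):=\sum_{N\mathfrak a\le x}\mu_K(\mathfrak a),\qquad
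M_K^-:=\liminf_{x\to\infty}\frac{M_K(x)}{\sqrt x},\qquad
M_K^+:=\limsup_{x\to\infty}\frac{M_K(x)}{\sqrt x}.
\]
Mertens's conjecture over $K$, with the constant $A$, is the statement
\begin{equation}\label{eq:Mertens}
-A\le M_K^-\le M_K^+\le A.
\end{equation}
Hu, Kaneko, Martin and Schildkraut \cite{HKMS21} proved that \eqref{eq:Mertens} is false with $A=1$ for all quadratic fields other than $\Q(\sqrt{-3})$ and $\Q(\sqrt5)$, and for all but finitely many fields of any given degree. As they point out, the choice $A=1$ is important for their method. They also showed that \eqref{eq:Mertens} is false for every $A$ if the Dedekind zeta function $\zeta_K(s)$ has a multiple nontrivial zero, but a typical field is not expected to have one.

In this paper, we ask whether some larger constant $A$ makes \eqref{eq:Mertens} true for a positive proportion of fields. For hyperelliptic curves of fixed genus over a large finite field, Humphries \cite{Hum14} showed that the answer is yes. We prove that for number fields the answer is no. If $D_K$ is the absolute discriminant and $\epsilon>0$, then almost all quadratic fields, almost all cubic fields, and the fields defined by almost all monic integer polynomials of any degree $n\ge2$ satisfy
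\begin{equation}\label{eq:MainIntro}
M_K^-\le-(\log D_K)^{1/4-\epsilon}.
\end{equation}
We assume neither the Riemann hypothesis nor any independence of the zeros.

To state the general result, we fix $n\ge2$ and a transitive group $G\subseteq S_n$. A \emph{family} $\mathcal F$ assigns to each large $X$ a finite nonempty list $\mathcal F(X)$ of number fields of degree $n$, with repetitions allowed. We write $\PP$ for the proportion of members of $\mathcal F(X)$ with a given property, and we say that \emph{most} fields have the property if this proportion tends to $1$ as $X\to\infty$.

\begin{definition}[Local Equidistribution (LE)]\label{def:LE}
The family $\mathcal F$ satisfies LE with group $G$ if one can attach to each member $K$ and each prime $p$ a symbol $\tau_p$, which is a partition of $n$ or the sign $*$, so that the following hold for some $C,\theta>0$.
\begin{enumerate}
\item We have $D_K\le X^C$. If $\tau_p\ne*$, then $p$ is unramified in $K$ and the residue degrees of the primes above $p$ are the parts of $\tau_p$.
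\item There are probability measures $\pi_p$ on the set of symbols such that, uniformly for squarefree $q$ and symbols $\lambda_p$,
\[
\PP(\tau_p=\lambda_p\text{ for all }p\mid q)=\prod_{p\mid q}\pi_p(\lambda_p)+O(q^CX^{-\theta}).
\]
\item For each partition $\lambda$, the number $\pi_p(\lambda)$ differs by $O(1/p)$ from the proportion of elements of $G$ with cycle type $\lambda$.
\end{enumerate}
\end{definition}

Let $v+1$ be the number of orbits of $G$ on $\{1,\dots,n\}^2$. Then $v\ge1$, with equality for $G=S_n$. Our main result, Theorem \ref{thm:Main}, says that most fields in such a family satisfy \eqref{eq:MainIntro} with the exponent $v/4-\epsilon$. It gives the matching bound for $M_K^+$ when $\zeta_K$ has no zero in $[1/2,1)$. For Galois fields of growing degree no exceptional set is needed: Theorem \ref{thm:Galois} shows that every Galois field of sufficiently large degree $n$ has $M_K^-\le-\exp(n^{1/4-\epsilon})$.

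Both proofs start from Corollary \ref{cor:Key}, which turns either half of \eqref{eq:Mertens} into a bound for $1/\zeta_K(s)$ that is uniform in $K$. It rests on the almost periodicity argument of Ingham \cite{Ing42} and Jurkat \cite{Jur73}, which was applied to number fields in \cite{HKMS21}. We then test this bound near the zeros of the \emph{Riemann} zeta function, which do not move when $K$ varies. Informally, $\log|\zeta_K/\zeta|$ behaves there like a Gaussian variable of variance $\frac v2\log\log X$. Its minimum over the zeros of height about $T$ is therefore near $-(v\log T\log\log X)^{1/2}$. Working at height $T$ costs a factor $T$, and the best choice $T=(\log X)^{v/4}$ leaves a gain of $(\log X)^{v/4}$. A similar balance between height and the extreme values of a random Euler product occurs in the work of Gerspach and Lamzouri \cite{GL22} on pseudomoments.

The required estimate for the minimum is proved in \S\ref{sec:Extreme}. We use the truncated second moment method, which is familiar from the study of large values of $\zeta(s)$ on short intervals (see, for example, \cite{AOR21}). The comparison of a family with a random model follows ideas of Granville and Soundararajan \cite{GS03} and of Lamzouri, Lester and Radziwi\l\l\ \cite{LLR19}.

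Two questions are left open. We do not prove that $M_K(x)/\sqrt x$ is unbounded for an individual field whose nontrivial zeta zeros are simple and on the critical line. Also, LE is not known for the $S_n$-fields of degree $n\ge6$ ordered by discriminant, which is why we count polynomials in those degrees.

\section{Explicit formula and one-sided bounds}\label{sec:Explicit}

In this section, $K$ is any number field of degree $n$. We write $s=\sigma+it$, and $\int_{(c)}$ is the upward integral along the vertical line with real part $c$. By \emph{RH for $K$} we mean the Riemann hypothesis for $\zeta_K$. Define
\[
m(u):=e^{-u/2}M_K(e^u),\qquad F(z):=\frac1{(\frac12+z)\,\zeta_K(\frac12+z)}.
\]
The function $m$ is locally bounded, vanishes for $u<0$, and is $O_K(e^{u/2})$. For $\re z>1/2$, partial summation gives
\begin{equation}\label{eq:Laplace}
F(z)=\int_0^\infty m(u)e^{-zu}\dd u.
\end{equation}

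\subsection{Consequences of a one-sided bound}
For a real number $A\ge0$, we consider the two hypotheses
\begin{itemize}
\item[(L$_A$)] $M_K^-\ge-A$;
\item[(U$_A$)] $M_K^+\le A$, and $\zeta_K$ has no zero in $[1/2,1)$.
\end{itemize}
The sign $\pm$ in this section means $+$ under (L$_A$) and $-$ under (U$_A$). The first lemma is a standard application of Landau's theorem (cf.\ \cite[\S2]{HKMS21}).

\begin{lemma}\label{lem:Landau}
Assume \emph{(L$_A$)} or \emph{(U$_A$)}. Then
\[
\int_0^\infty|m(u)|e^{-\delta u}\dd u\ll_K\frac1\delta\qquad(0<\delta\le1).
\]
Consequently, \eqref{eq:Laplace} holds for $\re z>0$, RH holds for $K$, the nontrivial zeros $\frac12+i\gamma$ are simple, and the residues $r_\gamma$ of $F$ at $z=i\gamma$ are bounded. Moreover, $F(\delta)<0$ for $0<\delta<1/2$.
\end{lemma}
\begin{proof}
Choose $A'>0$ such that $A'\pm m\ge0$ on $[0,\infty)$. For $\re z>1/2$, the Laplace transform of this function is $A'/z\pm F(z)$. Suppose that its abscissa of convergence $\delta_0$ is positive. By Landau's theorem \cite[Lemma 15.1]{MV07}, $\delta_0$ is a pole of $F$, so $\delta_0<1/2$. There is no pole to its right, and positivity forces $\pm F(\delta)\to+\infty$ as $\delta\downarrow\delta_0$.

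Under (U$_A$) there is no such pole. Under (L$_A$), note that $F$ has neither zeros nor poles in $(\delta_0,1/2)$. It is negative just to the left of $1/2$, because $\zeta_K$ has a simple pole with positive residue at $1$. So $F<0$ on this interval, which is again a contradiction. Hence $\delta_0\le0$, and the same sign argument shows that $F<0$ on $(0,1/2)$.

In both cases $\pm F$ is bounded above on $(0,1]$. Since $|m|\le(A'\pm m)+A'$, the integral in the lemma is at most $2A'/\delta\pm F(\delta)\ll_K1/\delta$. Thus $F$ is holomorphic for $\re z>0$ and $F(\delta+it)\ll_K1/\delta$, and the remaining assertions follow.
\end{proof}

We recall two classical consequences of RH for $K$. The Borel--Carath\'eodory inequality on discs centered at $2+it$, together with the convexity bound, gives
\begin{equation}\label{eq:LogBound}
\log\frac{(s-1)\zeta_K(s)}{s}\ll_n\frac{\log(D_K(|t|+2))}{\sigma-1/2}\qquad(1/2<\sigma\le2).
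\end{equation}
Littlewood's bound (see \cite[Theorem 5.19]{IK04}) gives
\begin{equation}\label{eq:Littlewood}
1/\zeta_K(\tfrac34+it)\ll_n(D_K(|t|+2))^{1/8}.
\end{equation}
Also, by the functional equation and Stirling's formula, there is an absolute constant $c_0$ such that
\begin{equation}\label{eq:Reflect}
|F(-\tfrac14+it)|\le c_0^nD_K^{-1/4}(1+|t|)^{-n/4}\,|F(\tfrac14+it)|.
\end{equation}
Therefore, under RH for $K$,
\begin{equation}\label{eq:IK}
I_K:=\frac1{2\pi}\int_{-\infty}^\infty|F(-\tfrac14+it)|\dd t\ll_n1.
\end{equation}

\subsection{Application of almost periodicity}
The hypotheses above concern only $x\to\infty$, and they do not say how large $x$ must be. The next proposition removes this defect. Define the real-valued continuous function
\[
E(u):=-\frac1{2\pi i}\int_{(-1/4)}F(z)e^{zu}\dd z,\qquad\text{so that}\quad|E(u)|\le I_Ke^{-u/4}.
\]

\begin{proposition}[cf.\ \cite{Jur73} and {\cite[\S3]{HKMS21}}]\label{prop:Recurrence}
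Assume \emph{(L$_A$)} or \emph{(U$_A$)}. Then, for every real $u$,
\[
M_K^-\le m(u)+E(u)\le M_K^+.
\]
\end{proposition}
\begin{proof}
For $0<\kappa\le1$, let
\[
\phi_\kappa(u):=\frac{e^{-u^2/(4\kappa)}}{\sqrt{4\pi\kappa}}=\frac1{2\pi i}\int_{(1/4)}e^{\kappa z^2+zu}\dd z.
\]
By Lemma \ref{lem:Landau} and Fubini's theorem,
\[
(m*\phi_\kappa)(u)=\frac1{2\pi i}\int_{(1/4)}F(z)e^{\kappa z^2+zu}\dd z.
\]
The function $(s-1)\zeta_K(s)$ is entire of order one. So there are arbitrarily large $R$ with $|F(z)|\le\exp(R^{3/2})$ on $|z|=R$ (see \cite[\S8.7]{Tit39}). Crossing along these circles, we move the contour to $\re z=-1/4$ and obtain
\begin{equation}\label{eq:Explicit}
(m*\phi_\kappa)(u)+E_\kappa(u)=\sum_\gamma r_\gamma e^{-\kappa\gamma^2}e^{i\gamma u},
\end{equation}
where $E_\kappa$ is defined like $E$, with an extra factor $e^{\kappa z^2}$ in the integrand.

The series converges absolutely. By Dirichlet's approximation theorem, there is a sequence $u_j\to\infty$ with $e^{i\gamma u_j}\to1$ for every $\gamma$. The value of \eqref{eq:Explicit} at $u$ is therefore the limit of its values at $u+u_j$. Now $E_\kappa(u+u_j)\to0$. Since $\phi_\kappa$ is a probability density, every limit point of $m*\phi_\kappa$ at $+\infty$ lies between $M_K^-$ and $M_K^+$. Hence so does the left side of \eqref{eq:Explicit}, for every $u$. Letting $\kappa\to0$ proves the claim where $m$ is continuous, and right continuity gives the remaining points.
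\end{proof}

Thus $A\pm(m+E)$ is nonnegative, and the modulus of its Laplace transform at $\delta+it$ is at most the value at $\delta$. The Laplace transform of $E$ is bounded by $4I_K$ in the right half-plane. We record the outcome.

\begin{corollary}\label{cor:Key}
Assume \emph{(L$_A$)} or \emph{(U$_A$)}. Then, for all $\delta>0$ and all real $t$,
\[
|F(\delta+it)|\le\frac{2A}{\delta}\pm F(\delta)+8I_K.
\]
\end{corollary}

\section{Families of number fields}\label{sec:Families}

\subsection{Families with the Local Equidistribution property}
First, let $\mathcal F(X)$ list the fields $\Q[x]/(f)$, where $f$ runs over the monic irreducible integer polynomials of degree $n\ge2$ with coefficients in $[-X,X]$. Let $\tau_p$ be the factorization type of $f$ modulo $p$ if this reduction is squarefree, and $*$ otherwise. Condition (1) of Definition \ref{def:LE} follows from Dedekind's factorization theorem. The coefficients are equidistributed modulo $q$ with error $O(q/X)$, and the reducible polynomials have proportion $O(X^{-1/2})$. This gives (2), with $\pi_p$ the distribution of types among monic polynomials of degree $n$ over $\mathbb F_p$. Gauss's count of irreducible polynomials gives (3) with $G=S_n$.

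Second, for $2\le n\le5$, let $\mathcal F(X)$ consist of the fields of degree $n$ with $D_K\le X$ whose normal closure has group $S_n$. Let $\tau_p=*$ when $p$ ramifies. The number of these fields with prescribed unramified types $\lambda_p$ at the primes $p\mid q$ is
\[
c_nX\prod_{p\mid q}\pi_p(\lambda_p)+O(q^CX^{1-\theta}),
\]
where $c_n,C,\theta>0$ and the $\pi_p$ satisfy (3) with $G=S_n$. This is elementary for $n=2$. For $n=3$ see \cite{TT13}, and for $n=4,5$ see \cite{CK17} and \cite{SST19}, which build on Bhargava's counts. Inclusion and exclusion handles the symbol $*$, so LE holds.

Both examples have $v=1$. The fields of degree $2^k$ obtained by composing $k$ quadratic fields of absolute discriminant at most $X$ form a family with $G=(\mathbb Z/2\mathbb Z)^k$ and $v=2^k-1$.

\subsection{Most fields in a family}

\begin{theorem}\label{thm:Main}
Let $\mathcal F$ satisfy LE with group $G$, let $v+1$ be the number of orbits of $G$ on $\{1,\dots,n\}^2$, and let $\epsilon>0$. Then most $K\in\mathcal F(X)$ have both of the following properties.
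\begin{itemize}
\item[(a)] $M_K^-\le-(\log X)^{v/4-\epsilon}$.
\item[(b)] Either $M_K^+\ge(\log X)^{v/4-\epsilon}$, or $\zeta_K$ has a zero in $[1/2,1)$.
\end{itemize}
In particular, for every $A$, the proportion of fields satisfying \eqref{eq:Mertens} tends to zero.
\end{theorem}

Since $D_K\le X^C$ and $\epsilon$ is arbitrary, this implies \eqref{eq:MainIntro}.

For the proof, fix $0<\eta<1/10$ and put
\begin{equation}\label{eq:Parameters}
\begin{gathered}
\delta:=(\log X)^{-1+2\eta},\qquad \ell:=\log(1/\delta),\qquad Y:=\exp\bigl((\log X)^{1-\eta}\bigr),\\
T:=e^{(v/4+2\eta)\ell},\qquad Z:=T^4.
\end{gathered}
\end{equation}
Here and in \S\ref{sec:Extreme}, $X$ is large and implied constants may depend on $\mathcal F$ and $\eta$. We write $\E$ for the average over $\mathcal F(X)$. A tilde on a function of the symbols means that the $\tau_p$ are replaced by independent random symbols with laws $\pi_p$, and then $\E$ is the expectation.

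Let $f_p$ be functions of $\tau_p$ with $|f_p|\le n$. Since $Y^{\ell^3}=X^{o(1)}$, LE gives
\begin{equation}\label{eq:Compare}
\E f_{p_1}\cdots f_{p_k}=\E\tilde f_{p_1}\cdots\tilde f_{p_k}+O(X^{-3\theta/4})
\end{equation}
for $k\le\ell^3$ and any primes $p_1,\dots,p_k\le Y$, not necessarily distinct. If moreover $\E\tilde f_p\ll1/p$, then the case $k=2$ and the Cauchy--Schwarz inequality show that
\begin{equation}\label{eq:Variance}
\E\Bigl|\sum_{p\le Y}c_pf_p\Bigr|^2\ll\sum_{p\le Y}|c_p|^2
\end{equation}
for all complex $c_p$. We also have $\PP(\tau_p=*)\ll1/p$ for $p\le Y$.

If $\tau_p$ is the cycle type of a permutation $g$, set $a_p:=\fix(g)-1$ and $a_p':=\fix(g^2)-1$, where $\fix$ counts fixed points. Set $a_p=a_p'=0$ if $\tau_p=*$. By Burnside's lemma,
\begin{equation}\label{eq:LocalMoments}
\E\tilde a_p\ll1/p,\qquad\E\tilde a_p^{\,2}=v+O(1/p),\qquad\E\tilde a_p'=v'+O(1/p),
\end{equation}
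where $v'$ depends only on $G$. Here $v'\ge0$, because $\fix(g^2)\ge\fix(g)$. Write $-\zeta_K'/\zeta_K(s)=\sum_k\Lambda_K(k)k^{-s}$. Then $0\le\Lambda_K\le n\Lambda_\Q$, and for $\tau_p\ne*$,
\[
\Lambda_K(p)=(1+a_p)\log p,\qquad\Lambda_K(p^2)=(1+a_p')\log p.
\]

We first dispose of the case in which the classical Riemann hypothesis fails.

\begin{lemma}\label{lem:NoRH}
If RH is false for $\Q$, then it is false for most $K\in\mathcal F(X)$.
\end{lemma}
\begin{proof}
Let $\rho_0$ be a zero of $\zeta$ of order $\nu$ with real part $\beta_0>1/2$, and fix $\beta_1$ with $1/2<\beta_1<\beta_0$. Define
\[
W(s):=e^{s^2}\frac{(s-1)^2\zeta(s)}{(s-\rho_0)^\nu},\qquad w(x):=\frac1{2\pi i}\int_{(2)}W(s)x^{-s}\dd s.
\]
Then $W$ is entire, $W(1)=0$, $W(\rho_0)\ne0$, and $w(x)\ll\min(1,x^{-2})$. Define $y$ by $y^{\beta_0-\beta_1}=(\log X)^2$, and put
\[
\Psi_K:=\sum_k\Lambda_K(k)w(k/y)=-\frac1{2\pi i}\int_{(2)}\frac{\zeta_K'}{\zeta_K}(s)W(s)y^s\dd s.
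\]
For the field $\Q$, the only pole of the integrand is $\rho_0$, so $\Psi_\Q=-\nu W(\rho_0)y^{\rho_0}+O(1)$. If RH holds for $K$, we move the line to $\sigma=\beta_1$. By \eqref{eq:LogBound} and Cauchy's estimate, $\Psi_K\ll y^{\beta_1}\log X$. For such a field, therefore, $|\Psi_K-\Psi_\Q|\gg y^{\beta_0}$.

On the other hand, every $K\in\mathcal F(X)$ satisfies
\[
\Psi_K-\Psi_\Q=\sum_{p\le y^2}a_pw(p/y)\log p+O\Bigl(\sqrt y+\sum_{p\le y^2,\ \tau_p=*}\log p\Bigr).
\]
As $y^2\le Y$, the bound \eqref{eq:Variance} gives $\E|\Psi_K-\Psi_\Q|\ll\sqrt y\log y=o(y^{\beta_0})$. Markov's inequality completes the proof.
\end{proof}

For the rest of this subsection we may assume RH for $\Q$. The estimate $\sum_{p\le y}\log p=y+O(\sqrt y\log^2y)$ and partial summation give, for $y\ge Z$ and $1\le|t|\le4T$,
\[
\sum_{Z<p\le y}\frac{\log p}{p^{1+it}}=\int_Z^y\frac{\mathrm{d}x}{x^{1+it}}+O(TZ^{-1/2}\log^2Z)\ll1.
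\]
Since $\log Z\asymp\ell$, Abel summation shows that, for any nonincreasing $h$ with values in $[0,1]$,
\begin{equation}\label{eq:PrimeSum}
\sum_{Z<p\le y}\frac{h(p)\cos(t\log p)}p\ll\frac1\ell\qquad(1\le|t|\le4T).
\end{equation}

The function $\zeta$ has $\gg T\log T$ zeros with ordinates in $[T,2T]$, and $O(\log T)$ of them lie in any interval of length one. So we can fix ordinates $t_1,\dots,t_N$ of zeros with
\begin{equation}\label{eq:Points}
t_j\in[T,2T],\qquad|t_i-t_j|\ge1\quad(i\ne j),\qquad N\asymp T.
\end{equation}
Let $L_K:=\zeta_K/\zeta$ and $\omega_p:=p^{-1/2-\delta}(1-p/Y)$, and define
\begin{equation}\label{eq:PR}
P(t):=\sum_{Z<p\le Y}a_p\omega_p\cos(t\log p),\qquad R(t):=\sum_{p\le Z}a_p\omega_p\cos(t\log p).
\end{equation}

\begin{lemma}\label{lem:Approx}
For most $K\in\mathcal F(X)$, either RH fails for $K$, or
\begin{align*}
\log|L_K(\tfrac12+\delta+it_j)|&=P(t_j)+R(t_j)+O(\log\ell)\qquad(1\le j\le N),\\
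\log|L_K(\tfrac12+\delta)|&\ge-\eta\ell.
\end{align*}
\end{lemma}
\begin{proof}
Suppose that RH holds for $K$. Then $\log L_K$ is holomorphic for $\sigma>1/2$ and is bounded as in \eqref{eq:LogBound}. For $s=\frac12+\delta+it$ with $|t|\le2T$, we have
\[
\sum_{2\le k\le Y}\frac{\Lambda_K(k)-\Lambda_\Q(k)}{k^s\log k}\Bigl(1-\frac kY\Bigr)=\frac1{2\pi i}\int_{(1)}\log L_K(s+z)\frac{Y^z\dd z}{z(z+1)}.
\]
Moving the line to $\re z=-\delta/2$ shows that the right side is
\[
\log L_K(s)+O(Y^{-\delta/2}\delta^{-2}\log X)=\log L_K(s)+o(1),
\]
because $\delta\log Y=(\log X)^\eta$. On the left side, cubes and higher powers of primes contribute $O(1)$, and squares of primes $p\le Z$ contribute $O(\log\ell)$. Taking real parts,
\begin{equation}\label{eq:Approx}
\log|L_K(s)|=P(t)+R(t)+\sum_{Z<p\le\sqrt Y}a_p'b_p(t)+O\Bigl(\log\ell+\sum_{p\le Y,\ \tau_p=*}\frac1{\sqrt p}\Bigr),
\end{equation}
where $b_p(t):=\frac12p^{-1-2\delta}(1-p^2/Y)\cos(2t\log p)$.

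The last sum in \eqref{eq:Approx} has average $O(1)$, so it is at most $\log\ell$ for most $K$. By \eqref{eq:Variance}, the sum $\sum_{Z<p\le\sqrt Y}(a_p'-v')b_p(t)$ has mean square $O(1/Z)$ for each $t$. Since $N=o(Z)$, for most $K$ it is bounded by $1$ at all the points $0,t_1,\dots,t_N$. The remaining part $v'\sum_{Z<p\le\sqrt Y}b_p(t)$ is $O(1)$ at each $t_j$ by \eqref{eq:PrimeSum}, and it is nonnegative at $t=0$. Finally, $P(0)+R(0)$ has mean square $O(\ell)$ by \eqref{eq:Variance}, so it exceeds $-\eta\ell/2$ for most $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
We may assume $\epsilon<v/4$. Put $A:=(\log X)^{v/4-\epsilon}$. A field violating (a) or (b) satisfies (L$_A$) or (U$_A$), and hence RH, by Lemma \ref{lem:Landau}. If RH is false for $\Q$, we are done by Lemma \ref{lem:NoRH}.

Otherwise, Theorem \ref{thm:Extreme} below shows that most $K$ have an index $j$ with
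\[
P(t_j)+R(t_j)\le-(v/2-3\eta)\ell.
\]
Suppose that $K$ has this property, satisfies the conclusion of Lemma \ref{lem:Approx}, and violates (a) or (b). Then
\[
|L_K(\tfrac12+\delta+it_j)|\le e^{-(v/2-4\eta)\ell}.
\]
Under RH we have $\zeta'(\sigma+it_j)\ll T^\eta$ for $\sigma\ge1/2$. Since $\zeta(\frac12+it_j)=0$, it follows that $\zeta(\frac12+\delta+it_j)\ll\delta T^\eta$. Hence
\begin{equation}\label{eq:Lower}
\delta|F(\delta+it_j)|\gg T^{-1-\eta}e^{(v/2-4\eta)\ell}=(\log X)^{\alpha(\eta)},
\end{equation}
where
\[
\alpha(\eta):=(1-2\eta)\bigl(v/2-4\eta-(1+\eta)(v/4+2\eta)\bigr).
\]
Since $\zeta(1/2)\ne0$, Lemma \ref{lem:Approx} also gives $F(\delta)\ll\delta^{-\eta}$. By Corollary \ref{cor:Key} and \eqref{eq:IK}, the left side of \eqref{eq:Lower} is then at most $2A+O(1)$. But $\alpha(\eta)\to v/4$ as $\eta\to0$. If we choose $\eta$ with $\alpha(\eta)>v/4-\epsilon$, this is a contradiction for large $X$.
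\end{proof}

\begin{remark}
Conrey and Soundararajan \cite{CS02} proved that $L(s,\chi_{-8d})$ has no zero in $[0,1]$ for a positive proportion of the odd squarefree $d>0$. So a positive proportion of quadratic fields satisfy both \eqref{eq:MainIntro} and $M_K^+\ge(\log D_K)^{1/4-\epsilon}$. A real zero can push $M_K(x)$ in one direction, which is the reason for the alternative in (b). See \cite[\S6]{HKMS21} on one-sided growth.
\end{remark}

\subsection{Galois fields of large degree}
In a Galois field of large degree, the norms of prime ideals are too unevenly distributed to be compatible with Corollary \ref{cor:Key} unless $A$ is very large.

\begin{theorem}\label{thm:Galois}
For every $\epsilon>0$ there is an $n_0$ such that every Galois extension $K/\Q$ of degree $n\ge n_0$ satisfies $M_K^-\le-\exp(n^{1/4-\epsilon})$.
\end{theorem}
\begin{proof}
Suppose that (L$_A$) holds with some $A\ge2$, and that $n$ is large. Fix $0<\eta<1/10$ and an integer $r\ge2$. In this proof, constants depend only on $\eta$ and $r$. It suffices to show that
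\begin{equation}\label{eq:GaloisGoal}
\log A\gg n^{(1-1/r)(1/4-\eta)}.
\end{equation}

The zeta function of a nonabelian Galois field has multiple nontrivial zeros \cite{HKMS22}. So $K$ is abelian, by Lemma \ref{lem:Landau}. Let $f\ge n$ be its conductor. For each $p\mid f$, the characters of $K$ whose conductor has a smaller $p$-part than $f$ form a proper subgroup. The conductor-discriminant formula thus gives $D_K\ge f^{n/2}\ge n^{n/2}$.

Let $Q:=\sup_t|F(\frac14+it)|$, which is finite by Lemma \ref{lem:Landau}. For large $n$, the bound \eqref{eq:Reflect} gives $8I_K\le Q/2$. Since $F<0$ on $(0,1/2)$, Corollary \ref{cor:Key} yields first $Q\le16A$, and then $F(\eta+it)\ll A$. On the line $\sigma=\frac12+\eta$ we therefore have
\begin{equation}\label{eq:ULower}
U(t):=\log\Bigl|\frac{(s-1)\zeta_K(s)}s\Bigr|\ge-\log\bigl(A(|t|+2)\bigr)-O(1).
\end{equation}

For $\re s>1$,
\[
\log\frac{(s-1)\zeta_K(s)}s=\sum_{k\ge2}\frac{\Lambda_K(k)}{k^s\log k}-\int_0^\infty\frac{e^u-1}ue^{-su}\dd u.
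\]
Let $g$ be smooth, real, even and compactly supported, and let $\hat g(z):=\int g(u)e^{zu}\dd u$. We multiply the last identity by $\hat g(s-\sigma)$, integrate along $\re s=2$, and move the line to $\re s=\sigma=\frac12+\eta$, as \eqref{eq:LogBound} permits. Taking real parts,
\begin{equation}\label{eq:PrimeFormula}
\frac1{2\pi}\int_{-\infty}^\infty U(t)\hat g(it)\dd t=\sum_{k\ge2}\frac{\Lambda_K(k)g(\log k)}{k^\sigma\log k}-\int_0^\infty\frac{e^u-1}ue^{-\sigma u}g(u)\dd u.
\end{equation}
Fix such a function $g_0\ge0$, supported in $|u|<1/(10r)$, with $g_0(0)>0$ and $\hat g_0(it)\ge0$. The convolution of an even bump function with itself will do. For $g=g_0$, the right side of \eqref{eq:PrimeFormula} is $O(1)$. Together with \eqref{eq:ULower}, this gives $\int|U(t)|\hat g_0(it)\dd t\ll\log A$.

Now take $g(u)=g_0(u-\log y)+g_0(u+\log y)$ with $y\ge3$. Then $|\hat g(it)|\le2\hat g_0(it)$, so the left side of \eqref{eq:PrimeFormula} is $O(\log A)$. The integral on the right is $\asymp y^{1-\sigma}/\log y$. If $y_0$ is a large constant times $(\log A)^{1/(1/2-2\eta)}$, we conclude that
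\begin{equation}\label{eq:PrimesExist}
\sum_{k\ge2}\frac{\Lambda_K(k)}{k^\sigma\log k}\,g_0\Bigl(\log\frac ky\Bigr)\asymp\frac{y^{1-\sigma}}{\log y}\qquad(y\ge y_0).
\end{equation}

The choices $y=y_0e^{j/(4r)}$ for $j=1,\dots,r$ produce $r$ distinct prime powers $k\in(y_0,2y_0)$ with $\Lambda_K(k)>0$. They are powers of distinct primes. So one of them is a power of a prime $p$ for which the $p$-part of $n$ is at most $n^{1/r}$. For this $k$, the choice $y=k$ in \eqref{eq:PrimesExist} gives $\Lambda_K(k)\ll y_0$. As $K$ is Galois, $\Lambda_K(k)=(n/e_p)\log p$, where $e_p$ is the ramification index. By the Kronecker--Weber theorem, the part of $e_p$ prime to $p$ divides $p-1$, so $e_p\le2y_0n^{1/r}$. Hence $n\ll y_0^2n^{1/r}$, which is \eqref{eq:GaloisGoal}.
\end{proof}

\section{Extreme values of Dirichlet polynomials over a family}\label{sec:Extreme}

It remains to prove the estimate used for Theorem \ref{thm:Main}. We keep the parameters \eqref{eq:Parameters} and the sums \eqref{eq:PR}. RH for $\Q$ enters only through \eqref{eq:PrimeSum}, and the points $t_j$ need not be ordinates of zeros.

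\begin{theorem}\label{thm:Extreme}
Assume RH for $\Q$. Let $\mathcal F$ satisfy LE, and let $t_1,\dots,t_N$ satisfy \eqref{eq:Points}. Then, for most $K\in\mathcal F(X)$,
\[
\min_{1\le j\le N}\bigl(P(t_j)+R(t_j)\bigr)\le-(v/2-3\eta)\ell.
\]
\end{theorem}

Write $P_j:=P(t_j)$ and $R_j:=R(t_j)$. We first compute exponential moments of sums $S=\sum_{p\le Y}c_pa_p$ with real coefficients. If $|c_p|\le8/\sqrt p$, then independence, \eqref{eq:LocalMoments} and Taylor's theorem give
\begin{equation}\label{eq:Model}
\log\E e^{\tilde S}=\frac v2\sum_{p\le Y}c_p^2+O\Bigl(\sum_{p\le Y}\frac{|c_p|}p\Bigr).
\end{equation}
The main term is $O(\ell)$. The error is $O(1)$, and it is $o(1)$ if $c_p=0$ for $p\le Z$.

Let $H:=2\lceil\ell^2\rceil$. Let $\mathcal G$ consist of the members of $\mathcal F(X)$ with $|P_j|\le H$ and $|R_j|\le H$ for all $j$.

\begin{lemma}\label{lem:Transfer}
Suppose that $|c_p|\le2/\sqrt p$, and that $|S|\le2H$ on $\mathcal G$. Then, uniformly in the coefficients,
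\[
\E(e^S\mathbf 1_{\mathcal G})=(1+o(1))\,\E e^{\tilde S}.
\]
\end{lemma}
\begin{proof}
For any coefficients with $|c_p|\le2/\sqrt p$, expanding the power and using \eqref{eq:Compare} gives
\begin{equation}\label{eq:Moments}
\E S^k=\E\tilde S^k+O(X^{-\theta/2})\qquad(k\le\ell^3).
\end{equation}
Also $\E e^{4|\tilde S|}\le e^{O(\ell)}$, by \eqref{eq:Model}. Since $H$ is even and $x^H\le H!\,4^{-H}e^{4|x|}$,
\[
\PP(|S|>H)\le H^{-H}\E S^H\le4^{-H}e^{O(\ell)}.
\]
We apply this to the $2N=e^{O(\ell)}$ sums $P_j$ and $R_j$. The complement of $\mathcal G$ then has proportion at most $e^{-H}$.

Let $\mathcal T(x):=\sum_{k\le8H}x^k/k!$. For all real $x$,
\[
|\mathcal T(x)|\le e^{|x|},\qquad|e^x-\mathcal T(x)|\le2^{-8H}e^{2|x|}.
\]
Thus $e^S=\mathcal T(S)+O(e^{-H})$ on $\mathcal G$, and $\E\mathcal T(\tilde S)=\E e^{\tilde S}+O(e^{-H})$. By \eqref{eq:Moments},
\[
\E\mathcal T(S)=\E\mathcal T(\tilde S)+O(X^{-\theta/2}),\qquad\E\mathcal T(S)^2\le e^{O(\ell)}.
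\]
By the Cauchy--Schwarz inequality, the complement of $\mathcal G$ contributes at most $e^{-H/2+O(\ell)}$ to $\E\mathcal T(S)$. So $\E(e^S\mathbf 1_{\mathcal G})=\E e^{\tilde S}+o(1)$. This suffices, because $\E e^{\tilde S}\gg1$ by \eqref{eq:Model}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Extreme}]
We have $\sum_pp^{-1-2\delta}=\ell+O(1)$. The primes $p\le Z$ contribute $O(\log\ell)$ to this sum, and the primes $p>\sqrt Y$ contribute $O(Y^{-\delta/2}\ell)=o(1)$. Hence
\begin{equation}\label{eq:V}
V:=\frac v2\sum_{Z<p\le Y}\omega_p^2=\frac{v\ell}2+O(\log\ell).
\end{equation}
By \eqref{eq:PrimeSum}, applied at $t_i+t_j$ and, when $i\ne j$, at $t_i-t_j$,
\[
v\sum_{Z<p\le Y}\omega_p^2\cos(t_i\log p)\cos(t_j\log p)=
\begin{cases}V+o(1)&\text{if }i=j,\\ o(1)&\text{if }i\ne j.\end{cases}
\]
So Lemma \ref{lem:Transfer} and \eqref{eq:Model} give, uniformly for $i\ne j$ and $0\le\lambda\le2$,
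\begin{align}
\E(e^{-\lambda P_j}\mathbf 1_{\mathcal G})&=(1+o(1))e^{\lambda^2V/2},\label{eq:One}\\
\E(e^{-P_i-P_j}\mathbf 1_{\mathcal G})&=(1+o(1))e^V,\label{eq:Two}\\
\E(e^{-P_j+R_j}\mathbf 1_{\mathcal G})&\le\ell^{O(1)}e^{V/2}.\label{eq:Three}
\end{align}

Let $\mathcal G_j$ be the part of $\mathcal G$ on which $|P_j+V|\le\eta\ell$ and $R_j\le\eta\ell$, and define
\[
W_j:=e^{-P_j-V/2}\,\mathbf 1_{\mathcal G_j}.
\]
Put $\kappa:=\ell^{-1/2}$. On $\mathcal G\setminus\mathcal G_j$ we have
\[
1\le e^{-\kappa\eta\ell}\bigl(e^{\kappa(P_j+V)}+e^{-\kappa(P_j+V)}\bigr)+e^{R_j-\eta\ell}.
\]
Using \eqref{eq:One} with $\lambda=1-\kappa$ and $\lambda=1+\kappa$, together with \eqref{eq:Three}, we find that
\[
\E\bigl(e^{-P_j-V/2}\mathbf 1_{\mathcal G\setminus\mathcal G_j}\bigr)\ll e^{-\eta\sqrt\ell+\kappa^2V/2}+\ell^{O(1)}e^{-\eta\ell}=o(1).
\]
Thus $\E W_j=1+o(1)$, by \eqref{eq:One} with $\lambda=1$.

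For $i\ne j$, the estimate \eqref{eq:Two} gives $\E W_iW_j\le1+o(1)$. For $i=j$ we use the pointwise bound $W_j\le e^{V/2+\eta\ell}$. By \eqref{eq:V} and the choice of $T$,
\[
\E W_j^2\ll e^{V/2+\eta\ell}\le\ell^{O(1)}e^{-\eta\ell}T=o(N).
\]
It follows that $W_1+\dots+W_N$ has mean $(1+o(1))N$ and variance $o(N^2)$. By Chebyshev's inequality, it is positive for most $K$. Such a field lies in some $\mathcal G_j$, and for that index
\[
P_j+R_j\le-V+2\eta\ell\le-(v/2-3\eta)\ell.\qedhere
\]
\end{proof}

\begin{remark}
For a field of $\mathcal F(X)$, the proof uses only the zeros of $\zeta$ up to height about $(\log X)^{v/4}$. At much greater heights, the factor $T^{-1}$ in \eqref{eq:Lower} outweighs the small values of $L_K$ that the method finds. This is why the argument gives a bound that grows with the discriminant, and does not give $M_K^-=-\infty$ for a fixed field.
\end{remark}

\begin{thebibliography}{HKMS22}

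\bibitem[AOR21]{AOR21} L.-P. Arguin, F. Ouimet, and M. Radziwi\l\l, \emph{Moments of the Riemann zeta function on short intervals of the critical line}, Ann. Probab. \textbf{49} (2021), 3106--3141.

\bibitem[CK17]{CK17} P. J. Cho and H. H. Kim, \emph{Central limit theorem for Artin $L$-functions}, Int. J. Number Theory \textbf{13} (2017), 1--14.

\bibitem[CS02]{CS02} J. B. Conrey and K. Soundararajan, \emph{Real zeros of quadratic Dirichlet $L$-functions}, Invent. Math. \textbf{150} (2002), 1--44.

\bibitem[GL22]{GL22} M. Gerspach and Y. Lamzouri, \emph{Low pseudomoments of Euler products}, Q. J. Math. \textbf{73} (2022), 517--537.

\bibitem[GS03]{GS03} A. Granville and K. Soundararajan, \emph{The distribution of values of $L(1,\chi_d)$}, Geom. Funct. Anal. \textbf{13} (2003), 992--1028.

\bibitem[HKMS21]{HKMS21} D. Hu, I. Kaneko, S. Martin, and C. Schildkraut, \emph{On a Mertens-type conjecture for number fields}, arXiv:2109.06665.

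\bibitem[HKMS22]{HKMS22} D. Hu, I. Kaneko, S. Martin, and C. Schildkraut, \emph{Order of zeros of Dedekind zeta functions}, Proc. Amer. Math. Soc. \textbf{150} (2022), 5111--5120.

\bibitem[Hum14]{Hum14} P. Humphries, \emph{On the Mertens conjecture for function fields}, Int. J. Number Theory \textbf{10} (2014), 341--361.

\bibitem[Hur18]{Hur18} G. Hurst, \emph{Computations of the Mertens function and improved bounds on the Mertens conjecture}, Math. Comp. \textbf{87} (2018), 1013--1028.

\bibitem[Ing42]{Ing42} A. E. Ingham, \emph{On two conjectures in the theory of numbers}, Amer. J. Math. \textbf{64} (1942), 313--319.

\bibitem[IK04]{IK04} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ., vol. 53, 2004.

\bibitem[Jur73]{Jur73} W. B. Jurkat, \emph{On the Mertens conjecture and related general $\Omega$-theorems}, Proc. Sympos. Pure Math., vol. 24, Amer. Math. Soc., 1973, 147--158.

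\bibitem[LLR19]{LLR19} Y. Lamzouri, S. Lester, and M. Radziwi\l\l, \emph{Discrepancy bounds for the distribution of the Riemann zeta-function and applications}, J. Anal. Math. \textbf{139} (2019), 453--494.

\bibitem[MV07]{MV07} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative number theory I. Classical theory}, Cambridge University Press, 2007.

\bibitem[OtR85]{OtR85} A. M. Odlyzko and H. J. J. te Riele, \emph{Disproof of the Mertens conjecture}, J. Reine Angew. Math. \textbf{357} (1985), 138--160.

\bibitem[Pin26]{Pin26} J. Pintz, \emph{Oscillation of partial sums of the M\"obius function and zeros of Riemann's zeta function}, arXiv:2608.24878.

\bibitem[SST19]{SST19} A. Shankar, A. S\"odergren, and N. Templier, \emph{Sato--Tate equidistribution of certain families of Artin $L$-functions}, Forum Math. Sigma \textbf{7} (2019), e23.

\bibitem[TT13]{TT13} T. Taniguchi and F. Thorne, \emph{Secondary terms in counting functions for cubic fields}, Duke Math. J. \textbf{162} (2013), 2451--2508.

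\bibitem[Tit39]{Tit39} E. C. Titchmarsh, \emph{The theory of functions}, 2nd ed., Oxford University Press, 1939.

\end{thebibliography}

\end{document}
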